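\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\Hel}{\mathcal{H}}
\newcommand{\lE}{\underline{E}}
\newcommand{\uE}{\overline{E}}

\begin{document}

\title[Hellinger distances and state exclusion]{Matrix Hellinger distances and the error exponent of state exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Hellinger transform of $m$ probability distributions gives the best exponential rate at which one of them can be ruled out from independent samples. For two density matrices this rate is given by the quantum Chernoff bound, and it has been an open problem to find a formula for three or more. We prove that already for three positive definite $6\times6$ matrices there is no formula built from algebraic operations, exponentials, logarithms and finite-dimensional optimisations. We then give a formula of this kind that determines the rate within a factor $m+1$, for all density matrices in all dimensions. It is a relative entropy radius whose centre need not be Hermitian, and it is comparable to a Hellinger-type divergence between two matrix power means. We also characterise the tuples for which finitely many copies permit exclusion without error.
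\end{abstract}

\maketitle

\section{Introduction}

Let $p_1,\ldots,p_m$ be probability vectors. Their {\it Hellinger transform} assigns to positive weights $w_1,\ldots,w_m$ with sum $1$ the number $\sum_i\prod_jp_j(i)^{w_j}$, the trace of their weighted geometric mean. For $m=2$ and equal weights this is $1$ minus the squared Hellinger distance. The transform has a statistical meaning. Suppose we see $n$ independent samples from one of the $p_j$, and must name an index that is {\it not} the true one. The least probability of failure decays exponentially in $n$, at the rate
\begin{equation}\label{classical}
-\log\,\inf_w\sum_i\prod_{j=1}^mp_j(i)^{w_j}.
\end{equation}
See \cite{mnw}.

Now replace the $p_j$ by $d\times d$ density matrices $A_1,\ldots,A_m$, where $m\ge2$. Matrices have many geometric means. Bhatia, Gaubert and Jain \cite{bgj} compared the Hellinger distances and barycentres that arise from four of them. Three of their distances come from the traces of the family
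\[
\mathcal G_p(A,B)=\big(A^{p/2}B^pA^{p/2}\big)^{1/(2p)}.
\]
The value $p=1$ leads to the Bures distance, $p=1/2$ to $\|A^{1/2}-B^{1/2}\|_2$, and the limit $p\to0$ to the log Euclidean mean. Which members of this family give metrics has since been settled \cite{vo}. Many Hellinger transforms of $m$ matrices have also been proposed; see \cite{mbv}. This paper is about whether any of them, or any other expression, has the meaning that \eqref{classical} has.

A {\it test} on $n$ copies is an operator $0\le M\le I$ on $(\C^d)^{\otimes n}$, and a {\it measurement} is a tuple of tests with sum $I$. The least error in {\it state exclusion} is
\[
\varepsilon_n=\min\sum_{j=1}^m\tr M_jA_j^{\otimes n},
\]
the minimum being over all measurements $(M_1,\ldots,M_m)$. This sequence is nonincreasing. The lower and upper {\it error exponents} are
\[
\lE=\liminf_{n\to\infty}\Big(-\frac1n\log\varepsilon_n\Big),\qquad
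\uE=\limsup_{n\to\infty}\Big(-\frac1n\log\varepsilon_n\Big).
\]
They do not change if the hypotheses are given positive prior probabilities. The problem goes back to \cite{cfs}, and it is central to the Pusey--Barrett--Rudolph theorem \cite{pbr}.

For $m=2$ both exponents equal $-\log\inf_{0<s<1}\tr A_1^sA_2^{1-s}$. This is the quantum Chernoff bound \cite{acm,ns}. If one has to identify the true state among $m$, then the worst pair determines the exponent \cite{li}. Exclusion does not reduce to pairs, and the problem of finding its exponent for $m\ge3$ was left open in \cite{mnw,jmmw}. These papers show that
\begin{equation}\label{known}
\max_{i<j}\lE(A_i,A_j)\ \le\ \lE\ \le\ \uE\ \le\ \min_X\max_jS(X|A_j).
\end{equation}
Here $X$ runs over density matrices and $S(X|A)=\tr X(\log X-\log A)$ is the relative entropy. For positive definite matrices, the last quantity is \eqref{classical} with the log Euclidean mean in place of the geometric mean. Neither bound is correct up to a constant factor. For two distinct nonorthogonal pure states the exponent is finite and the upper bound is infinite. For three such states the lower bound is finite, whereas $\varepsilon_n=0$ for large $n$; see \cite{roy}.

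We have three main results. The first is that {\it the exponent has no single-letter formula} when $m\ge3$ and $d\ge6$, even for positive definite matrices (Theorem \ref{noformula}). A precise definition is given in Section 4. It allows all expressions made of real powers, logarithms, traces, norms, barycentres, and infima and suprema over finitely many matrices of bounded size. We compute the exponent exactly for a family of triples, and show that its values detect whether a real parameter is rational. By a theorem of Wilkie \cite{wilkie}, no such expression can do this.

The second result is that a single-letter formula does give the exponent up to a factor depending on $m$ alone. For an arbitrary complex matrix $Z$ with $\tr Z=1$, put
\begin{equation}\label{defS}
S(Z|A)=\inf_{\substack{0\le a,b\le1\\ a+b>0}}\ \frac{2}{a+b}\log\big\|A^{-a/2}ZA^{-b/2}\big\|_{2/(2-a-b)},
\end{equation}
where $\|\cdot\|_q$ is the Schatten norm. When $Z$ is a density matrix this is the relative entropy. Define the {\it radius}
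\begin{equation}\label{defR}
\Rad=\inf_{\tr Z=1}\ \max_jS(Z|A_j).
\end{equation}
It differs from the upper bound in \eqref{known} only in that the centre may be any complex matrix of trace $1$. We prove (Theorem \ref{bounds}) that for all density matrices
\begin{equation}\label{main}
\frac{\Rad}{m+1}\le\lE\le\uE\le\Rad .
\end{equation}
At the price of larger constants the optimisation over $Z$ can be removed. For a nonempty set $J$ of indices let $Q_{-p}(J)=\big(\frac1{|J|}\sum_{j\in J}A_j^{-p}\big)^{-1/p}$ be the power mean of order $-p$, and put
\begin{equation}\label{defH}
\Hel=-\log\ \max_{J}\ \sup_{0<p\le1/2}\ \tr\mathcal G_p\big(Q_{-p}(J),Q_{-p}(J^c)\big),
\end{equation}
where $J$ and its complement $J^c$ are both nonempty. Then
\begin{equation}\label{main2}
\frac{\Hel}{4(m+1)}\le\lE\le\uE\le4(m-1)\Hel .
\end{equation}

The third result says when the error vanishes. Let $V_J=\bigcap_{j\in J}\ran A_j$, with $V_\varnothing=\C^d$. Then $\varepsilon_n=0$ for some $n$ if and only if $V_J\perp V_{J^c}$ for every $J$ (Theorem \ref{zero}). This extends the known result for pure states \cite{roy} to all states.

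We do not know whether $\lE=\uE$ in general, and we do not claim that the constants above are the best possible.

Several ideas used here have earlier sources. Ji, Mishra, Mosonyi and Wilde \cite{jmmw} worked with divergence radii having Hermitian, not necessarily positive, centres. What we add in \eqref{defS} is the use of non-Hermitian centres and of different powers on the two sides. Obstructions coming from pairs of points are familiar in the theory of Hermitian sums of squares \cite{dp}. Our use of the spectral radius is in the spirit of Strassen's asymptotic spectra \cite{strassen}. Sums of tensor powers of two matrices are related to their geometric means in \cite{fmvw}; in Section 4 we meet such sums for three matrices. The question of what should count as a single-letter formula was raised by K\"orner \cite{korner}, and the real exponential field was used for a related purpose by Agarwal \cite{agarwal}.

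\section{Relative entropy and radius computations}

We use H\"older's inequality for Schatten norms, the Araki--Lieb--Thirring inequality, and the following consequence of Weyl's majorant theorem:
\begin{equation}\label{weyl}
\|N\|_q\le\|N'\|_q\quad\text{if $N\ge0$ and $N'$ is similar to $N$.}
\end{equation}
All three can be found in \cite{bhatia}.

Let $A$ be a density matrix, and write $\|Z\|_{A,a,b}$ for the norm in \eqref{defS}. If $A$ is singular, then $A^0=I$, and negative powers are taken on $\ran A$. The norm is declared to be $+\infty$ if $a>0$ and $\ran Z\not\subset\ran A$, or if $b>0$ and $\ran Z^*\not\subset\ran A$. Since $\|A^{s/2}\|_{2/s}=1$, H\"older's inequality shows that $\|Z\|_{A,a,b}$ is nondecreasing in $a$ and in $b$. In particular it is at least $\|Z\|_1$, and so $S(Z|A)\ge0$.

For a density matrix $X$, the function
\begin{equation}\label{sandwich}
s\mapsto\frac1s\log\|X\|_{A,s,s}
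\end{equation}
is the sandwiched R\'enyi divergence of order $1/(1-s)$. It is nondecreasing, and it tends to the relative entropy as $s\to0$ \cite{mds}. By \eqref{weyl}, $\|X\|_{A,a,b}\ge\|X\|_{A,s,s}$ when $s=(a+b)/2$. Hence \eqref{defS} does extend the relative entropy. The next lemma gives its meaning for general $Z$.

\begin{lem}\label{tests}
Let $A$ be a density matrix and let $\tr Z=1$.
\begin{itemize}
\item[(i)] If $a+b>0$ and $\|Z\|_{A,a,b}<\infty$, then every test $M$ on $n$ copies satisfies
\[
|\tr MZ^{\otimes n}|\le(\tr MA^{\otimes n})^{(a+b)/2}\,\|Z\|_{A,a,b}^n .
\]
\item[(ii)] Let $0<c<\infty$ and $0<r<1$. If $S(Z|A)\ge c$, then for some $n$ there is a test $M$ with $\tr MA^{\otimes n}\le e^{-nc}$ and $|\tr MZ^{\otimes n}|>r^n$.
\end{itemize}
\end{lem}

\begin{proof}
(i) The norm is multiplicative under tensor products, so we may take $n=1$. By H\"older's inequality,
\[
|\tr MZ|\le\|M^{1/2}A^{a/2}\|_{2/a}\,\|Z\|_{A,a,b}\,\|A^{b/2}M^{1/2}\|_{2/b}.
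\]
For $a>0$ the Araki--Lieb--Thirring inequality gives $\tr(A^{a/2}MA^{a/2})^{1/a}\le\tr AM^{1/a}\le\tr AM$. So the first factor is at most $(\tr MA)^{a/2}$. For $a=0$ it is at most $1$. The last factor is treated in the same way.

(ii) Consider the points $(\alpha,\beta,v)\in\R^3$ for which there are an $n$ and projections $L,R$ on $n$ copies with
\[
\tr LA^{\otimes n}\le e^{-n\alpha},\qquad \tr RA^{\otimes n}\le e^{-n\beta},\qquad \|LZ^{\otimes n}R\|_1\ge e^{nv}.
\]
Taking tensor products, we see that the closure $\mathcal C$ of this set is convex. We claim that for $0\le a,b\le1$
\begin{equation}\label{support}
\sup_{\mathcal C}\Big(v+\frac{a\alpha}2+\frac{b\beta}2\Big)\ge\log\|Z\|_{A,a,b}.
\end{equation}
If $a>0$ and $\ran Z\not\subset\ran A$, take $n=1$, $R=I$, and let $L$ project onto $\ker A$. Then $\alpha$ is arbitrary and the supremum is infinite. The other infinite case is symmetric.

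Suppose the norm is finite, and let $q=2/(2-a-b)$. The matrix $A^{\otimes n}$ has at most $(n+1)^d$ distinct eigenvalues. So it has eigenprojections $P_\lambda,P_\mu$ such that $Y=P_\lambda Z^{\otimes n}P_\mu$ satisfies
\[
\lambda^{-a/2}\mu^{-b/2}\|Y\|_q\ge(n+1)^{-2d}\|Z\|_{A,a,b}^n.
\]
Here $\lambda=0$ can occur only if $a=0$, and $\mu=0$ only if $b=0$; we read $0^0$ as $1$. Let $s_1\ge s_2\ge\cdots$ be the singular values of $Y$. Comparison with the harmonic series gives an index $k$ with $\|Y\|_q\le(1+n\log d)\,k^{1/q}s_k$. Let $L$ and $R$ project onto the first $k$ left and right singular vectors of $Y$. Then $\tr LA^{\otimes n}=k\lambda$, $\tr RA^{\otimes n}=k\mu$ and $\|LZ^{\otimes n}R\|_1\ge ks_k$. Since
\[
ks_k\,(k\lambda)^{-a/2}(k\mu)^{-b/2}=\lambda^{-a/2}\mu^{-b/2}\,k^{1/q}s_k,
\]
we obtain \eqref{support} on letting $n\to\infty$.

By hypothesis, the right side of \eqref{support} is at least $c(a+b)/2$. Apply the minimax theorem \cite{sion} to the function $v+a(\alpha-c)/2+b(\beta-c)/2$, which is affine on $\mathcal C$ and on the compact square $[0,1]^2$. This gives
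\[
\sup_{\mathcal C}\Big(v-\tfrac12(c-\alpha)_+-\tfrac12(c-\beta)_+\Big)\ge0>\log r .
\]
Choose $n,L,R$ for which the expression in brackets exceeds $\log r$. Multiply $L$ by $e^{-n(c-\alpha)_+/2}$ and $R$ by $e^{-n(c-\beta)_+/2}$, and pass to a high tensor power. We get, for a new $n$, positive contractions $L,R$ with
\[
\tr L^2A^{\otimes n}\le e^{-nc},\qquad\tr R^2A^{\otimes n}\le e^{-nc},\qquad\|LZ^{\otimes n}R\|_1>4r^n .
\]
The last norm equals $\tr RULZ^{\otimes n}$ for some unitary $U$. By polarisation, $RUL=\sum_{t=0}^3i^tM_t$, where
\[
M_t=\tfrac14(RU+i^tL)(RU+i^tL)^*\le\tfrac12(R^2+L^2).
\]
One of the four tests $M_t$ has the required properties.
\end{proof}

Next we compare \eqref{defR} with \eqref{defH}. For a given $p$ let $H_J=Q_{-p}(J)^p$. This is the harmonic mean of the matrices $A_j^p$, $j\in J$. For singular matrices it is defined, as usual, as the limit of the harmonic means of $A_j^p+\eta I$ as $\eta\downarrow0$. Its range is $V_J$, and
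\begin{equation}\label{harm}
x^*H_J^{-1}x=\frac1{|J|}\sum_{j\in J}x^*A_j^{-p}x
\end{equation}
for every matrix $x$ with range in $V_J$. The harmonic mean lies below the arithmetic mean, and so $\|H_J\|_{1/p}\le1$. The trace in \eqref{defH} equals $\|H_J^{1/2}H_{J^c}^{1/2}\|_{1/p}^{1/p}$.

\begin{thm}\label{compare}
For all density matrices $A_1,\ldots,A_m$ we have $\frac14\Hel\le\Rad\le4(m-1)\Hel$.
\end{thm}

\begin{proof}
Let $\Rad<c<\infty$. Choose $Z$ with trace $1$, and $a_j,b_j$ with $t_j=\max(a_j,b_j)>0$, such that $\|Z\|_{A_j,a_j,b_j}\le e^{ct_j}$ for all $j$. Let $J=\{j:a_j\ge b_j\}$. Replacing $Z$ by $Z^*$ if necessary, we may assume that $J$ is nonempty. Put $p=\frac12\min_jt_j$ and $q=1/(1-p)$. Then $0<p\le1/2$ and $1\le\|Z\|_1\le e^{2pc}$.

Write $Z=xy^*$ with $xx^*=|Z^*|$ and $yy^*=|Z|$, and let $X=|Z^*|/\|Z\|_1$. For $j\in J$ we have, by \eqref{weyl},
\[
\|X\|_{A_j,t_j/2,t_j/2}\le\|X\|_{A_j,t_j,0}\le\|Z\|_{A_j,t_j,0}\le e^{ct_j}.
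\]
Since \eqref{sandwich} is nondecreasing, $\|X\|_{A_j,p,p}\le e^{2pc}$. Hence $\|x^*A_j^{-p}x\|_q\le e^{4pc}$. By \eqref{harm} and the triangle inequality, $\|H_J^{-1/2}x\|_{2q}\le e^{2pc}$. If $J^c$ is nonempty, then in the same way $\|H_{J^c}^{-1/2}y\|_{2q}\le e^{2pc}$. H\"older's inequality now gives
\[
1\le|\tr y^*x|\le e^{4pc}\,\|H_{J^c}^{1/2}H_J^{1/2}\|_{1/p}.
\]
If $J^c$ is empty, the same inequalities hold with $x$ in place of $y$ and $\{1\}$ in place of $J$. In both cases $\Hel\le4c$.

For the second inequality fix $J$ and $p$ as in \eqref{defH}, and a number $f$ with $0<f<\|H_J^{1/2}H_{J^c}^{1/2}\|_{1/p}$. Note that $f<1$. By duality there is an invertible $W$ with $\|W\|_{1/(1-p)}=1$ and $|\tr H_J^{1/2}WH_{J^c}^{1/2}|\ge f$. Write $W=U\omega^{1-p}V^*$, where $U,V$ are unitary and $\omega$ is a positive definite density matrix. Put
\[
x=H_J^{1/2}U\omega^{(1-p)/2},\qquad y=H_{J^c}^{1/2}V\omega^{(1-p)/2},\qquad Z=\frac{xy^*}{\tr xy^*}.
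\]
Since $p\le1/2$, H\"older's inequality shows that each of
\[
\|x\|_2,\qquad\|y\|_2,\qquad\|x\omega^{-p/2}\|_{2/(1-p)},\qquad\|A_j^{p/2}x\omega^{-p/2}\|_2
\]
is at most $1$. As $|\tr xy^*|\ge f$, we also have $\|x\|_2\ge f$.

For $j\in J$ let $\gamma_j=\|A_j^{-p/2}x\omega^{p/2}\|_2$. The inner product of $A_j^{p/2}x\omega^{-p/2}$ and $A_j^{-p/2}x\omega^{p/2}$ is $\|x\|_2^2$, and hence $\gamma_j\ge f^2$. By \eqref{harm} the average of the $\gamma_j^2$ is at most $\tr\omega=1$. So $\prod_{j\in J}\gamma_j\le1$, and therefore $\gamma_j\le f^{-2(|J|-1)}$. By \eqref{weyl},
\[
\|A_j^{-p/4}x\|_{4/(2-p)}^2=\|x^*A_j^{-p/2}x\|_{2/(2-p)}
\le\big\|\omega^{p/2}x^*A_j^{-p/2}\cdot x\omega^{-p/2}\big\|_{2/(2-p)}\le\gamma_j .
\]
It follows that
\[
\|Z\|_{A_j,p/2,0}\le f^{-1}\|A_j^{-p/4}x\|_{4/(2-p)}\,\|y\|_2\le f^{-|J|}.
\]
Thus $S(Z|A_j)\le4(m-1)\,p^{-1}\log(1/f)$ for $j\in J$. By symmetry this also holds for $j\in J^c$. Optimising over $f$, $p$ and $J$ completes the proof.
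\end{proof}

\section{Measurements}

We construct measurements from two imperfect ingredients. One is a decomposition of the identity whose terms need not be positive. The other is a family of tests whose sum falls slightly short of the identity. The following lemma combines them.

\begin{lem}\label{positive}
Let $X_j,N_j$ be Hermitian operators on one space, with
\[
\sum_jX_j=I,\qquad-N_j\le X_j\le N_j,\qquad\sum_jN_j\le CI .
\]
Let $T_j$ be positive operators on another space, with $0\le I-\sum_jT_j\le(C+1)^{-1}I$. Then there is a measurement on the tensor product such that $M_j\le I\otimes N_j+T_j\otimes I$ for all $j$.
\end{lem}

\begin{proof}
Put $R=I-\sum T_j$ and $N=\sum N_j$, and note that $N_j\ge0$ and $C\ge1$. Define
\[
M_j=R\otimes X_j+C^{-1}(I-R)\otimes N_j+T_j\otimes(I-C^{-1}N).
\]
These operators add up to $I$. Since $C^{-1}(I-R)\ge R$, the sum of the first two terms lies between $R\otimes(X_j+N_j)\ge0$ and $I\otimes N_j$. The third term lies between $0$ and $T_j\otimes I$.
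\end{proof}

The tests $T_j$ come from the quantum Stein lemma.

\begin{lem}\label{abstain}
Let $0<c<\Rad$. There is an $\eta>0$ such that for all large $k$ there are tests $T_1,\ldots,T_m$ on $k$ copies with
\[
\tr T_jA_j^{\otimes k}\le e^{-kc},\qquad0\le I-\sum_jT_j\le e^{-\eta k}I .
\]
\end{lem}

This is proved in Appendix \ref{app}.

To find the operators $X_j$ we pass to polynomials. With an operator $X$ on $n$ copies associate the homogeneous polynomial $\widehat X(Z)=\tr XZ^{\otimes n}$ in the entries of the complex matrix $Z$. Tensor products of operators correspond to products of polynomials. The identity corresponds to $\ell^n$, where $\ell(Z)=\tr Z$. {\it Symmetrising} $X$, that is, averaging it over all permutations of the copies, does not change $\widehat X$, and it takes tests to tests. A permutation invariant $X$ is determined by $\widehat X$, because the powers $Z^{\otimes n}$ span the permutation invariant operators.

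\begin{thm}\label{bounds}
The inequalities \eqref{main} and \eqref{main2} hold for all density matrices $A_1,\ldots,A_m$.
\end{thm}

\begin{proof}
By Theorem \ref{compare} it is enough to prove \eqref{main}. Let $c>\Rad$. Choose $Z$ with trace $1$, and $a_j,b_j$ with $s_j=(a_j+b_j)/2>0$, such that $\|Z\|_{A_j,a_j,b_j}\le e^{cs_j}$. Lemma \ref{tests}(i), applied to an optimal measurement, gives
\[
1=\sum_j\tr M_jZ^{\otimes n}\le\sum_j(\varepsilon_ne^{nc})^{s_j}.
\]
So $\varepsilon_ne^{nc}$ is bounded away from zero. Hence $\uE\le\Rad$.

Now let $0<c<\Rad$. Say that a test $M$ on $k\ge1$ copies is {\it good for $j$} if $\tr MA_j^{\otimes k}\le e^{-kc}$, and {\it good} if this holds for some $j$. For a polynomial $g$ in the entries of $Z$ let
\[
\|g\|=\inf\Big\{\sum_\nu|c_\nu|:\ g=\sum_\nu c_\nu g_\nu\Big\},
\]
where the sums are finite and each $g_\nu$ is a product, possibly empty, of polynomials $\widehat M$ of good tests. This is finite, because $e^{-c}M$ is good for every test $M$ on one copy. It is at least $|g(Z)|$ whenever $\|Z\|_1\le1$. So it is a submultiplicative norm, and the completion is a commutative Banach algebra with unit.

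A character of this algebra acts on polynomials as evaluation at some matrix $Z$, and $|\widehat M(Z)|\le1$ for every good $M$. We claim that $|\tr Z|\le1$. If not, put $Z'=Z/\tr Z$. Since $c<\Rad$, there is a $j$ with $S(Z'|A_j)\ge c$. Lemma \ref{tests}(ii), with $r=1/|\tr Z|$, gives a good test with $|\widehat M(Z)|>1$. This proves the claim.

By Gelfand's spectral radius formula, $\lim\|\ell^n\|^{1/n}\le1$. So we can write $\ell^n=\sum c_\nu g_\nu$ with $\sum|c_\nu|\le C_n$, where $C_n=e^{o(n)}$. Each $g_\nu$ is homogeneous, and we keep only those of degree $n$. Returning to operators, we get
\[
I=\sum_\nu c_\nu G_\nu ,
\]
where each $G_\nu$ is a symmetrised tensor product of good tests. Taking Hermitian parts, we may assume that the $c_\nu$ are real.

For each $\nu$ there is an index $j(\nu)$ such that the factors of $G_\nu$ that are good for $j(\nu)$ occupy at least $n/m$ copies. Then $\tr G_\nu A_{j(\nu)}^{\otimes n}\le e^{-nc/m}$. Put
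\[
X_j=\sum_{j(\nu)=j}c_\nu G_\nu,\qquad N_j=\sum_{j(\nu)=j}|c_\nu|G_\nu .
\]
Take the tests $T_j$ of Lemma \ref{abstain} with $k=\lceil n/m\rceil$. For large $n$ we have $e^{-\eta k}\le(C_n+1)^{-1}$, and Lemma \ref{positive} yields
\[
\varepsilon_{n+k}\le m(C_n+1)e^{-nc/m}.
\]
Since the errors are nonincreasing, $\lE\ge c/(m+1)$.
\end{proof}

For exclusion without error, the Nullstellensatz takes the place of the spectral radius formula.

\begin{thm}\label{zero}
The following are equivalent.
\begin{itemize}
\item[(i)] $\varepsilon_n=0$ for some $n$.
\item[(ii)] $\uE=\infty$.
\item[(iii)] $V_J\perp V_{J^c}$ for every $J\subset\{1,\ldots,m\}$.
\end{itemize}
\end{thm}

\begin{proof}
Clearly (i) implies (ii). If $u\in V_J$ and $v\in V_{J^c}$ are not orthogonal, then $Z=uv^*/(v^*u)$ has $S(Z|A_j)<\infty$ for every $j$. So (ii) implies (iii), by Theorem \ref{bounds}.

Assume (iii), and let $P_j$ be the projection onto $\ker A_j$. Consider the quadratic polynomials associated with the operators $BP_j\otimes P_jB'$, for all $j$ and all matrices $B,B'$. If $Z$ is a common zero, then for each $j$ either $P_jZ=0$ or $ZP_j=0$. With $J=\{j:P_jZ=0\}$ we have $\ran Z\subset V_J$ and $\ran Z^*\subset V_{J^c}$. Hence $\tr Z=0$.

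By the Nullstellensatz, some power $\ell^n$ lies in the homogeneous ideal generated by these polynomials. So the identity on $n$ copies is the symmetrisation of a sum of operators of the form $BP_j\otimes P_jB'\otimes B''$. Such an operator is annihilated by $A_j^{\otimes n}$ from both sides. Collecting terms and taking Hermitian parts, we get Hermitian $X_j$ with $\sum X_j=I$ and $X_jA_j^{\otimes n}=0$. Let $N_j=|X_j|$. Then $N_jA_j^{\otimes n}=0$.

Condition (iii) for $J=\{1,\ldots,m\}$ says that $P=\frac1m\sum P_j$ is positive definite. On $k$ copies put
\[
T_j=\frac1m\sum_{l=0}^{k-1}(I-P)^{\otimes l}\otimes P_j\otimes I^{\otimes(k-l-1)}.
\]
Then $\tr T_jA_j^{\otimes k}=0$, and the norm of $I-\sum T_j=(I-P)^{\otimes k}$ tends to zero. Lemma \ref{positive} gives $\varepsilon_{n+k}=0$ for large $k$.
\end{proof}

\section{Exact exponents}

In this section there are three hypotheses, numbered $0,1,2$. We first describe the quantity that will turn out to give their exponent.

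Let $B_0,B_1,B_2$ be positive definite $3\times3$ matrices, and let $\xi\in\C^3$ be nonzero. Inner products are linear in the second variable. Put
\begin{equation}\label{defK}
K_n=\min_{x_0+x_1+x_2=\xi^{\otimes n}}\sum_j\langle x_j,B_j^{\otimes n}x_j\rangle
=\langle\xi^{\otimes n},\Sigma_n^{-1}\xi^{\otimes n}\rangle,
\end{equation}
where $\Sigma_n=\sum_j(B_j^{-1})^{\otimes n}$. Since $\Sigma_{n+k}\le\Sigma_n\otimes\Sigma_k$, we have $K_{n+k}\ge K_nK_k$. So
\[
K=\lim_nK_n^{1/n}=\sup_nK_n^{1/n}
\]
exists, and $0<K\le\langle\xi,B_0\xi\rangle$.

Let $s,s'>0$. Replacing $B_j$ by $sB_0^{-1/2}B_jB_0^{-1/2}$ and $\xi$ by $s'B_0^{1/2}\xi$ multiplies $K$ by $ss'^2$. In this way we can arrange that, for some positive $\alpha$ and $\lambda$,
\begin{equation}\label{normal}
B_0=\lambda I,\qquad B_j\ge\alpha I,\qquad\tr B_j<1,\qquad\|\xi\|^2<\alpha .
\end{equation}
Let $d\ge6$, regard $\C^3$ as a subspace of $\C^d$, and let $e_4,e_5,e_6$ be the next three basis vectors. With $u=\xi+(1-\|\xi\|^2)^{1/2}e_4$, define the density matrices
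\[
A_0=\lambda uu^*+(1-\lambda)e_5e_5^*,\qquad A_j=B_j+(1-\tr B_j)e_6e_6^*\quad(j=1,2).
\]
For $0\le\eta<1$ let $A_j(\eta)=(1-\eta)A_j+\eta I/d$. These are positive definite if $\eta>0$. We write $\lE(\eta)$ and $\uE(\eta)$ for the exponents of this triple.

The next lemma will turn a decomposition as in \eqref{defK} into a measurement.

\begin{lem}\label{oneside}
Let $\rho_0,\rho_1,\rho_2$ be density matrices. Let $\Pi$ be a projection commuting with $\rho_0$, and $\Theta$ a projection commuting with $\rho_1$ and $\rho_2$. Suppose that $\Theta\Pi=X_0+X_1+X_2$, where $X_j=\Theta X_j\Pi$ and $\|X_j\|_\infty\le1/10$. Then there is a measurement with
\begin{align*}
\tr M_0\rho_0&\le\tr\rho_0(I-\Pi)+\|X_0\rho_0^{1/2}\|_2^2,\\
\tr M_j\rho_j&\le\tr\rho_j(I-\Theta)+3\|\rho_j^{1/2}X_j\|_2^2\qquad(j=1,2).
\end{align*}
\end{lem}

\begin{proof}
Define the following operators with domain $\ran\Pi$:
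\[
G=|\Pi-X_0|^{-1},\qquad U=(\Pi-X_0)G,\qquad D=(X_1-X_2)G .
\]
Then $\|G\|_\infty\le10/9$, the operator $U$ is an isometry, and $\Theta U=(X_1+X_2)G$. Both $\Theta U$ and $D$ have norm at most $2/9$. So we may define
\[
W=D-(I-\Theta)U\big(U^*(I-\Theta)U\big)^{-1}U^*D .
\]
It satisfies $U^*W=0$, $\Theta W=D$ and $\|W\|_\infty\le\frac29(1+\frac{81}{77})<1$. Let
\[
M_1=\tfrac12(U+W)(U+W)^*,\qquad M_2=\tfrac12(U-W)(U-W)^*,
\]
and $M_0=I-M_1-M_2$. Since $M_1+M_2=UU^*+WW^*$, we have $0\le M_0\le I-UU^*$. Now $(I-UU^*)\Pi=(I-UU^*)X_0$, and hence $\Pi M_0\Pi\le X_0^*X_0$. For $j=1,2$ we have $\Theta M_j\Theta=2X_jG^2X_j^*\le3X_jX_j^*$. The stated bounds follow.
\end{proof}

\begin{thm}\label{family}
Assume \eqref{normal}. Then $\lE(0)=\uE(0)=-\log K$. Both $\lE(\eta)$ and $\uE(\eta)$ tend to this number as $\eta\downarrow0$.
\end{thm}

\begin{proof}
Given a measurement on $n$ copies, let $x_j$ be the projection of $M_ju^{\otimes n}$ onto $(\C^3)^{\otimes n}$. Then $\sum x_j=\xi^{\otimes n}$, and for $j=0,1,2$
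\[
\langle x_j,B_j^{\otimes n}x_j\rangle\le\tr M_j^2A_j^{\otimes n}\le(1-\eta)^{-n}\tr M_jA_j(\eta)^{\otimes n}.
\]
Hence $\uE(\eta)\le-\log K-\log(1-\eta)$.

For the other direction fix a small $t>0$, and let $\rho_j=A_j(\eta)^{\otimes n}$. Choose an orthonormal basis of $\C^d$ containing $u$ and $e_5$. Let $\Pi$ project onto the span of the product basis vectors $\psi$ having at most $tn$ factors outside $\{u,e_5\}$. Let $F$ be the projection onto $\C^3\oplus\C e_6$. For $\Lambda\subset\{1,\ldots,n\}$ let $F_\Lambda$ be the tensor product with $I-F$ at the places in $\Lambda$ and $F$ elsewhere. Put $\Theta=\sum_{|\Lambda|\le tn}F_\Lambda$. The commutation conditions of Lemma \ref{oneside} hold, and
\[
\tr\rho_0(I-\Pi)\le2^n\eta^{tn},\qquad\tr\rho_j(I-\Theta)\le2^n\eta^{tn}\quad(j=1,2).
\]

We have $\Theta\Pi=\sum_{\psi,\Lambda}(F_\Lambda\psi)\psi^*$. Note that $Fu=\xi$ and $Fe_5=0$. So in a nonzero term at least $k=\lceil(1-2t)n\rceil$ factors of $\psi$ equal $u$ and lie outside $\Lambda$. The corresponding factors of $F_\Lambda\psi$ equal $\xi$, and its other factors have norm at most $1$. The number of nonzero terms is at most $e^{n\delta}$. Here $\delta=h(t)+h(2t)+2t\log d$, with $h$ the binary entropy, so that $\delta\to0$ as $t\to0$.

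Let $x_0,x_1,x_2$ attain the minimum defining $K_k$. In each nonzero $F_\Lambda\psi$ select $k$ of the factors $\xi$, and replace their tensor product by $x_j$. Call the resulting vector $v_{j,\psi,\Lambda}$; it lies in the range of $F_\Lambda$. Put
\[
X_j=\sum_{\psi,\Lambda}v_{j,\psi,\Lambda}\,\psi^* .
\]
Then $X_j=\Theta X_j\Pi$ and $\sum X_j=\Theta\Pi$. Since $\alpha^k\|x_j\|^2\le K_k\le\|\xi\|^{2k}$, we have
\[
\|X_j\|_\infty\le e^{n\delta}\big(\|\xi\|^2/\alpha\big)^{k/2}.
\]
If $t$ is small enough, this tends to zero as $n\to\infty$.

Let $\kappa=(1+\eta/\alpha)K$. For $j=1,2$ the contraction $A_j(\eta)$ leaves $\C^3$ invariant, and is bounded there by $(1+\eta/\alpha)B_j$. So $\|\rho_j^{1/2}v_{j,\psi,\Lambda}\|^2\le\kappa^k$. Also
\[
\|v_{0,\psi,\Lambda}\|^2\,\|\rho_0^{1/2}\psi\|^2\le(\lambda+\eta)^k\|x_0\|^2\le\kappa^k .
\]
By the triangle inequality, each squared norm in the conclusion of Lemma \ref{oneside} is at most $e^{2n\delta}\kappa^k$. Therefore
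\[
\lE(\eta)\ge\min\big\{t\log(1/\eta)-\log2,\ -(1-2t)\log\kappa-2\delta\big\}.
\]
Set $\eta=0$, or let $\eta\downarrow0$, and then let $t\downarrow0$.
\end{proof}

To study $K$ we describe it by polynomials. Let $\mathcal E_j=\{z\in\C^3:\langle z,B_jz\rangle\le1\}$, and let $\mathcal E$ be the union of these three ellipsoids. By \eqref{defK}, $K_n$ is the maximum of $|\langle w,\xi^{\otimes n}\rangle|^2/\langle w,\Sigma_nw\rangle$, and this is attained at a symmetric tensor $w$. For symmetric $w$, the polynomial $y(z)=\langle w,z^{\otimes n}\rangle$ satisfies
\[
\max_{\mathcal E_j}|y|^2\le\langle w,(B_j^{-1})^{\otimes n}w\rangle\le\binom{n+2}2\max_{\mathcal E_j}|y|^2 .
\]
The first inequality is that of Cauchy and Schwarz. The second holds because the average of $(zz^*)^{\otimes n}$ over the unit sphere is $\binom{n+2}2^{-1}$ times the projection onto the symmetric tensors. Since $y$ may be replaced by its powers, we obtain
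\begin{equation}\label{siciak}
K^{1/2}=\lim_n\ \max_{y}|y(\xi)|^{1/n}=\sup_n\ \max_{y}|y(\xi)|^{1/n},
\end{equation}
where $y$ runs over the homogeneous polynomials of degree $n$ with $|y|\le1$ on $\mathcal E$. Thus $K^{1/2}$ is the value at $\xi$ of Siciak's homogeneous extremal function of $\mathcal E$ \cite{siciak}.

Let $\mathbf 1=(1,1,1)^\top$. For $\theta>0$ and $\tau>1$ let $K(\theta,\tau)$ be the value of $K$ for
\[
B_0=\diag(1,e^{2\theta\tau},e^{-2\tau}),\qquad B_1=B_0^{-1},\qquad B_2=(I+\tau^2\mathbf 1\mathbf 1^*)^{-1},
\]
and $\xi=(1,e^i,1)^\top$.

\begin{prop}\label{rational}
The number $\theta$ is rational if and only if
\begin{equation}\label{test}
\liminf_{\tau\to\infty}\frac{\log K(\theta,\tau)}{\log\tau}>-2 .
\end{equation}
\end{prop}

\begin{proof}
Write $z=(z_0,z_1,z_2)$. The ellipsoids $\mathcal E_0$ and $\mathcal E_1$ have semiaxes $(1,e^{-\theta\tau},e^\tau)$ and $(1,e^{\theta\tau},e^{-\tau})$, and
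\[
\mathcal E_2=\{s\tau\mathbf 1+v:\ |s|^2+\|v\|^2\le1\}.
\]

Let $\theta=p/q$, where $p,q$ are positive integers, and consider $y=z_1^qz_2^p-z_0^{p+q}$. On $\mathcal E_0$ and $\mathcal E_1$ we have $|y|\le2$. Since $y(\mathbf 1)=0$, we have $|y|=O(\tau^{p+q-1})$ on $\mathcal E_2$. Finally $y(\xi)=e^{iq}-1\ne0$. By \eqref{siciak}, the left side of \eqref{test} is at least $-2+2/(p+q)$.

Now let $\theta$ be irrational, and let $\delta>0$. Two consecutive convergents of $\theta$ give linearly independent vectors $v_1,v_2\in\mathbb Z^2$ with $|(1,\theta)\cdot v_l|\le\delta$. Put $L=\|v_1\|+\|v_2\|$. Let $\tau$ be so large that $e^{-\delta\tau/L}\le1/\tau$. Let $y$ be homogeneous of degree $n$, with $|y|\le1$ on $\mathcal E$. For $\phi\in\R^2$ write
\[
Y(\phi)=y(1,e^{i\phi_1},e^{i\phi_2})=\sum_{k\in\{0,\ldots,n\}^2}c_ke^{ik\cdot\phi}.
\]
Each of $\mathcal E_0,\mathcal E_1$ contains the polydisc whose radii are half its semiaxes. So Cauchy's estimates give
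\[
|c_k|\le2^ne^{-\tau|k_2-\theta k_1|}.
\]
If $\|\phi\|\le1/\tau$, then $\frac\tau2(1,e^{i\phi_1},e^{i\phi_2})\in\mathcal E_2$, and hence $|Y(\phi)|\le(2/\tau)^n$.

Let $Y'$ consist of the terms of $Y$ with $|k_2-\theta k_1|\le\delta n/L$, and put $\beta=(n+1)^2(2/\tau)^n$. Then $|Y-Y'|\le\beta$ everywhere. The frequencies of $Y'$ satisfy $|k\cdot v_l|\le2\delta n$. So $Y'(s_1v_1+s_2v_2)$ is a trigonometric polynomial of degree at most $2\delta n$ in each of $s_1,s_2$. It is bounded by $2\beta$ when $|s_1|,|s_2|\le1/(L\tau)$.

A trigonometric polynomial of degree $N\ge1$ in one variable that is bounded by $1$ on $[-r,r]$, where $r\le1$, is bounded everywhere by $(9/r)^{2N}$. Indeed, Lagrange interpolation at the points $e^{ijr/N}$, $|j|\le N$, gives the bound
\[
\Big(\frac{\pi N}r\Big)^{2N}\sum_{|j|\le N}\frac1{(N+j)!\,(N-j)!}\le\Big(\frac{\pi e}r\Big)^{2N}.
\]
Applying this in each variable, we get $|Y'|\le2\beta(9L\tau)^{8\delta n}$ on $\R^2$. Hence $|y(\xi)|=|Y(1,0)|\le3\beta(9L\tau)^{8\delta n}$. By \eqref{siciak},
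\[
K(\theta,\tau)^{1/2}\le(2/\tau)(9L\tau)^{8\delta}.
\]
So the left side of \eqref{test} is at most $-2+16\delta$, and $\delta$ was arbitrary.
\end{proof}

We can now say what kind of formula is impossible.

\begin{definition}
Fix $m$ and $d$. A function of $m$-tuples of $d\times d$ matrices has a {\it single-letter formula} if its graph is definable in the real exponential field. This means that the graph is described, in terms of the real and imaginary parts of the entries, by a finite expression made of real constants, $+$, $\times$, $\exp$, $<$, $=$, logical connectives, and quantifiers over real variables.
\end{definition}

The formula may be different for each $m$ and $d$. Eigenvalues, traces, Schatten norms, and real powers and logarithms of positive matrices are all definable. Definability is preserved by composition, by infima and suprema over definable sets, by passing to the unique solution of a definable equation, and by limits in a real parameter. So the definition covers all the distances and barycentres of \cite{bgj}, the values of semidefinite programs on a bounded number of copies, the quantum Chernoff bound, and the expressions \eqref{classical}, \eqref{defR} and \eqref{defH}. It does not in general cover optimisation over infinite-dimensional spaces, or integrals.

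Wilkie's theorem \cite{wilkie} states that every subset of $\R$ definable in the real exponential field is a finite union of points and intervals.

\begin{thm}\label{noformula}
Let $m\ge3$ and $d\ge6$. Let $E$ be any function on $m$-tuples of positive definite $d\times d$ density matrices such that $\lE\le E\le\uE$. Then $E$ has no single-letter formula.
\end{thm}

\begin{proof}
Repeating a hypothesis does not change $\varepsilon_n$, so we may take $m=3$. Suppose $E$ is definable. For data satisfying \eqref{normal}, Theorem \ref{family} gives
\[
-\log K=\lim_{\eta\downarrow0}E\big(A_0(\eta),A_1(\eta),A_2(\eta)\big).
\]
The matrices $A_j(\eta)$ depend semialgebraically on the data and on $\eta$, and the reduction to \eqref{normal} is also semialgebraic. So $K$ is a definable function of $(B_0,B_1,B_2,\xi)$. Hence $K(\theta,\tau)$ is definable, and so is the set of all $\theta>0$ satisfying \eqref{test}. By Proposition \ref{rational} this is the set of positive rationals. This contradicts Wilkie's theorem.
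\end{proof}

The same proof applies to every o-minimal expansion of the real exponential field. The condition $m\ge3$ cannot be weakened, because of the quantum Chernoff bound.

\appendix
\section{Proof of Lemma \ref{abstain}}\label{app}

We use two known results. The first is the direct part of the quantum Stein lemma \cite{hp}. If $X,A$ are density matrices and $S(X|A)>c'$, then for each $\delta>0$ and all large $l$ there is a test $T$ on $l$ copies with
\begin{equation}\label{stein}
\tr TX^{\otimes l}>1-\delta,\qquad\tr TA^{\otimes l}\le e^{-lc'}.
\end{equation}
The second says that every permutation invariant density matrix on $k$ copies is bounded above by $(k+1)^{d^2}$ times a mixture of powers $X^{\otimes k}$ of density matrices \cite{ckr}. Apply this to the normalised top eigenprojection of a permutation invariant $R\ge0$. We get
\begin{equation}\label{post}
\|R\|_\infty\le(k+1)^{d^2}\max_X\tr RX^{\otimes k}.
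\end{equation}

Fix $c'$ with $c<c'<\Rad$, and then $0<\delta<1/3$ with $(1-\delta)(1-3\delta)c'-\delta\log2>c$. Every density matrix $X$ has $S(X|A_j)>c'$ for some $j$. The first inequality in \eqref{stein} is an open condition on $X$. By compactness there is a finite list of triples $(j,l,T)$, with $l\ge1/\delta$ and $\tr TA_j^{\otimes l}\le e^{-lc'}$, such that every $X$ satisfies $\tr TX^{\otimes l}>1-\delta$ for one of them.

Given $k$ copies, proceed as follows. Share $\lfloor\delta k\rfloor$ of them, as equally as possible, among the tests in the list. Run each test repeatedly on disjoint blocks of its share, and select a triple $(j,l,T)$ with the largest frequency of acceptance. Run this test on $b=\lfloor(1-\delta)k/l\rfloor$ fresh blocks. Answer $j$ if it accepts at least $(1-3\delta)b$ times, and give no answer otherwise. Let $T_j$ be the symmetrisation of the test that corresponds to the answer $j$, and let $R=I-\sum T_j$. Then $R\ge0$.

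Suppose the state is $A_j^{\otimes k}$. Whichever triple is selected, the conditional probability of the answer $j$ is at most $2^be^{-lc'(1-3\delta)b}$. Since $b\le\delta k$, this is at most $e^{-kc}$ for large $k$.

Now suppose the state is $X^{\otimes k}$, with $X$ arbitrary. By Hoeffding's inequality, the selected test has acceptance probability at least $1-2\delta$, except on an event whose probability is exponentially small in $k$. If it has, the same inequality shows that the probability of giving no answer is exponentially small. Both estimates are uniform in $X$. So $\max_X\tr RX^{\otimes k}$ decays exponentially, and by \eqref{post} so does $\|R\|_\infty$. \qed

\end{document}
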